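# Two functional factor models suffice: representation and covariance estimation for large panels of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large panels of curves are usually described either by functional factors with scalar loadings or by scalar factors with functional loadings. We prove that these two structures are exhaustive. Every weighted integral of a panel has finitely many diverging covariance eigenvalues if and only if the panel is the sum of the two structures and an idiosyncratic error. A canonical form identifies the number of factors of each type. We also prove a finite-panel version whose constants do not depend on the dimension, and we determine their optimal order. The proofs show that one scalar principal component analysis is enough to remove the whole functional common component. This gives a single covariance estimator for both models and their mixtures under conditional functional sparsity, consistent model selection, and a convergence rate for the regularized inverse covariance operator of infinite-dimensional curves.

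## 1 Introduction

Intraday returns, mortality rates and electricity demand are often recorded as curves on many units. Write such a panel as $y_t(\cdot)=\{y_{t1}(\cdot),\dots,y_{tp}(\cdot)\}^{\mathsf T}$, $t=1,\dots,n$, on $\mathcal U=[0,1]$. Its covariance matrix function $\Sigma_y(u,v)=\mathrm{Cov}\{y_t(u),y_t(v)\}$ is needed for dimension reduction, regression and risk management. When $p$ is large, the usual strategy is to remove common factors and then threshold the remaining covariance (Fan et al., 2013; Fang et al., 2024).

For scalar data, the form of the factor model follows from a theorem. A panel with finitely many diverging covariance eigenvalues is a finite factor structure plus an idiosyncratic error (Chamberlain and Rothschild, 1983). For curves, two forms compete. Guo et al. (2025) use functional factors and scalar loadings,
$$y_t(u)=Bf_t(u)+\varepsilon_t(u),\tag{1}$$
whereas Hallin et al. (2023) use scalar factors and functional loadings,
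$$y_t(u)=Q(u)\gamma_t+\varepsilon_t(u).\tag{2}$$
Hallin et al. prove that (2) holds exactly when the operator $\Sigma_y$ has finitely many diverging eigenvalues. This excludes (1) with infinite-dimensional pervasive factors. Leng et al. (2024) allow operator-valued loadings and approximate their model by (2). Li, Qiao and Wang (2023), our starting point, construct the DIGIT covariance estimator for (1), the FPOET estimator for (2), and criteria for choosing between them. These works leave open whether there are other functional factor models (FFMs) that one ought to consider.

Models (1) and (2) share a property that can be stated without any model. For every weight function $\phi$, the scalar panel $\int y_t(u)\phi(u)\,du$ has an ordinary approximate factor structure. For return curves, this says that the returns from each trading schedule follow a factor model. We determine all panels with this property. They are exactly the *mixed FFMs*
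$$y_t(u)=Bf_t(u)+Q(u)\gamma_t+\varepsilon_t(u),\tag{3}$$
with finite numbers $k_1$ of functional factors and $k_2$ of scalar factors.

Our contribution has four parts.

First, Theorem 1 proves this equivalence. It assumes no pervasiveness, and no uniformity in $\phi$ of either the number of factors or the idiosyncratic bound. Theorem 2 gives a canonical form in which the two numbers of factors are unique.

Second, Theorem 3 applies to every finite panel. If the $(k+1)$th eigenvalue of each normalized scalar summary is at most $\rho$, then $4k$ factors of each type leave an error covariance of norm $O(k^2\rho)$. The order $k^2$ is optimal.

Third, the proofs lead to an estimator that needs no choice between (1) and (2). When one scalar summary has the maximal number of factors and these are pervasive, it attains the rates of DIGIT and FPOET for the mixed model, and improves on them for sparse errors (Theorem 4). It also yields consistent model selection (Theorem 5).

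Fourth, Theorem 6 estimates the regularized inverse of $\Sigma_y$ for infinite-dimensional curves. The inverse results of Li et al. require finite-dimensional curves and equal null spaces for the common and idiosyncratic covariances. Their Remark 3.3 asks for these conditions to be relaxed.

The algebraic input is a lemma of Flanders (1962) on spaces of matrices of bounded rank; see also Amitsur (1965) and Fortin and Reutenauer (2004). Our quantitative version combines the maximal-volume idea of Goreinov and Tyrtyshnikov (2001) with a polynomial inequality of Harris (1997). Additive structures related to (3) have been postulated for matrix time series (Yuan et al., 2023) and neural recordings (Pellegrino et al., 2024). To our knowledge, the necessity of (3) is new.

Section 2 develops the methodology and Section 3 states the theory. Section 4 gives an application to intraday risk and pricing, and Section 5 discusses open questions. The proofs are in the appendix.

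Throughout, random curves are centered and mean-square continuous, and we drop $t$ when it plays no role. Let $\mathbb H=L_2(\mathcal U)$, and let $\mathbb L$ be the Hilbert space of centered square-integrable random variables. For $\phi\in L_1=L_1(\mathcal U)$, put $x[\phi]=\int x(u)\phi(u)\,du$. For a kernel $S$, define $S[\cdot,\phi]$ and $S[\phi,\phi]$ likewise. We write $\lambda_j$ and $\sigma_j$ for ordered eigenvalues and singular values, padded with zeros, and $\|\cdot\|$ for Hilbert space and operator norms. With $\|\cdot\|_{\mathcal S}$ the Hilbert–Schmidt norm, let $\|S\|_{\mathcal S,\max}=\max_{i,j}\|S_{ij}\|_{\mathcal S}$ and $\|S\|_{\mathcal S,1}=\max_j\sum_i\|S_{ij}\|_{\mathcal S}$. For self-adjoint $S$, we have $\|S\|\le\|S\|_{\mathcal S,1}$.

## 2 Methodology

### 2.1 Scalar summaries and the pilot form

For an infinite scalar panel $x=(x_1,x_2,\dots)^{\mathsf T}$, define
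$$\lambda_j(x)=\sup_p\lambda_j\{\mathrm{Cov}(x_1,\dots,x_p)\},\qquad r(x)=\#\{j:\lambda_j(x)=\infty\}.$$
We call $r(x)$ the number of factors, and call $x$ *idiosyncratic* if $r(x)=0$.

A panel of curves $\varepsilon$ is idiosyncratic if $K_\varepsilon=\sup_u\lambda_1\{\varepsilon(u)\}<\infty$. For any $w$ with finitely many nonzero components, Minkowski's inequality then gives
$$\mathrm{Var}\int w(u)^{\mathsf T}\varepsilon(u)\,du\le K_\varepsilon\Big\{\int\|w(u)\|\,du\Big\}^2.\tag{4}$$
Hence each $\varepsilon[\phi]$ is idiosyncratic, and $\|\Sigma_\varepsilon\|\le K_\varepsilon$ for all $p$. In (1)–(3) we require $\varepsilon$ to be idiosyncratic. We say so explicitly when it must also be uncorrelated with the factors.

Given a *pilot* weight $\phi_0$, a *pilot form* with $r$ factors is a representation
$$y(u)=Ag(u)+R(u)z+\varepsilon(u),\qquad g[\phi_0]=0,\quad R[\phi_0]=A,\tag{5}$$
where $\mathrm{Cov}(z)=I_r$ and $z$ is uncorrelated with $g$ and $\varepsilon$. This is a mixed FFM built from the loadings and factors of the single scalar model $y[\phi_0]=Az+\varepsilon[\phi_0]$.

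**Proposition 1.** *Let $y=\chi+\varepsilon$ be a $p$-vector of curves with uncorrelated summands. Suppose that $\Sigma_\chi[\phi,\phi]$ has rank at most $r$ for every $\phi$, with equality at $\phi_0$.*

*(i) Then (5) holds with the same $\varepsilon$, and $g$ is uncorrelated with $\varepsilon$.*

*(ii) Let $p\to\infty$ with $r$ and $\phi_0\in\mathbb H$ fixed. Suppose that $\max_i\mathbb E\|\chi_i\|^2\le K$ and $\lambda_r(\Sigma_\chi[\phi_0,\phi_0])\ge cp$ for constants $K,c>0$. If $\zeta$ is a Gaussian element with full support in $\mathbb H$, then $p/\lambda_r(\Sigma_\chi[\zeta,\zeta])=O_p(1)$.*

Part (i) covers (1), (2) and (3) with uncorrelated errors. Part (ii) shows that if a pervasive pilot exists, one can be drawn at random.

### 2.2 Estimation from a scalar pilot

Let $\widetilde\Sigma$ be a self-adjoint initial estimator of $\Sigma_y$, such as the sample covariance. The use of a general initial estimator follows Fan et al. (2018). Let $\widehat U$ and $\widehat\Lambda$ contain the $r$ leading eigenvectors and eigenvalues of the $p\times p$ matrix $\widetilde\Sigma[\phi_0,\phi_0]$. Put
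$$\widehat W=\widehat U\widehat\Lambda^{-1/2},\qquad \widehat R=\widetilde\Sigma[\cdot,\phi_0]\widehat W,\qquad \widehat Mx=(I-\widehat U\widehat U^{\mathsf T})\big(x-\widehat R\widehat W^{\mathsf T}x[\phi_0]\big),\quad x\in\mathbb H^p.$$
The operator $\widehat M$ first regresses each curve on the pilot factors. It then regresses each cross-section on the pilot loadings.

Let $\widehat\Sigma_\varepsilon=\widehat M\widetilde\Sigma\widehat M^*$. Obtain $\widehat\Sigma_\varepsilon^{\mathcal T}$ by setting to zero all entries with Hilbert–Schmidt norm at most $\dot C\eta$, where $\dot C$ is a constant and $\eta$ is specified in Section 3.3. The Scalar PilOt and Thresholding (SPOT) estimator is
$$\widehat\Sigma_y=\widetilde\Sigma-\widehat\Sigma_\varepsilon+\widehat\Sigma_\varepsilon^{\mathcal T}.$$

### 2.3 Determining the numbers of factors and selecting the model

For a threshold $\vartheta$, we replace $r$ above by $\hat r=\#\{j:\lambda_j(\widetilde\Sigma[\phi_0,\phi_0])>p\vartheta\}$.

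To count the functional factors, we apply the doubly integrated Gram construction of Li et al. after regressing out the pilot factors:
$$\widehat\Xi(u,v)=\widetilde\Sigma(u,v)-\widehat R(u)\widehat R(v)^{\mathsf T},\qquad \widehat\Omega=p^{-2}\iint\widehat\Xi(u,v)\widehat\Xi(u,v)^{\mathsf T}\,du\,dv.$$
Set $\hat k_1=\#\{j:\lambda_j(\widehat\Omega)>\vartheta\}$ and $\hat k_2=\max(\hat r-\hat k_1,0)$. We select (1) if $\hat k_2=0$, (2) if $\hat k_1=0$, and (3) otherwise.

### 2.4 The regularized inverse

An infinite-rank covariance operator has no bounded inverse, so we estimate $\Theta_\kappa=(\Sigma_y+\kappa I)^{-1}$ for fixed $\kappa>0$.

Let $\widehat P_1$ project onto the $\hat k_1$ leading eigenvectors of $\widehat\Omega$, acting pointwise on $\mathbb H^p$. Let $\widehat P_2$ project onto the $\hat k_2$ leading eigenfunctions of $(I-\widehat P_1)\widetilde\Sigma(I-\widehat P_1)$. Put $\widehat\Pi=\widehat P_1+\widehat P_2$. With $\check\Sigma$ the sample covariance of a second part of the data, define
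$$\widehat\Theta_\kappa=\big\{\widehat\Pi(\check\Sigma-\widehat\Sigma_\varepsilon^{\mathcal T})\widehat\Pi+\widehat\Sigma_\varepsilon^{\mathcal T}+\kappa I\big\}^{-1}.$$

## 3 Theory

### 3.1 Representation of infinite panels

For an infinite panel of curves $y$, write $r(\phi)=r(y[\phi])$. The following is our main result.

**Theorem 1.** *The following statements are equivalent.*

*(a) $r(\phi)<\infty$ for every $\phi\in L_1$.*

*(b) $r(\phi)<\infty$ for every $\phi$ in a non-meagre subset of $L_1$.*

*(c) The panel follows a mixed FFM (3).*

*In that case $r=\max_\phi r(\phi)$ is finite. For each $\phi_0$ with $r(\phi_0)=r$, there is a pilot form (5) with $r$ factors and idiosyncratic error. Its three summands are uniquely determined by $\phi_0$.*

Thus $r$ factors of each type always suffice. Any model that cannot be written as (3) has infinitely many factors in a generic scalar summary.

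A term $b\psi(u)\gamma$ belongs to both (1) and (2). The next theorem separates such terms and identifies the two remaining parts.

**Theorem 2.** *Under the equivalent conditions of Theorem 1,*
$$y(u)=Bf(u)+Q(u)\gamma+B_0\Psi(u)\gamma_0+\varepsilon(u).\tag{6}$$
*Here $f$ has $r_1$ components, $\gamma$ has $r_2$ components, $\Psi$ is a finite deterministic matrix function, and $\varepsilon$ is idiosyncratic. Moreover:*

*(C1) The columns of $(B,B_0)$ are linearly independent modulo $\ell_2$, and $(\gamma,\gamma_0)$ has identity covariance.*

*(C2) For each $c\ne0$, the space $\{c^{\mathsf T}f[\phi]:\phi\in L_1\}$ is infinite-dimensional.*

*(C3) For each $c\ne0$, the space $\{Q[\phi]c:\phi\in L_1\}$ is infinite-dimensional modulo $\ell_2$.*

*All such representations have the same span of $\gamma$ and the same column space of $B$ modulo $\ell_2$. They satisfy*
$$r=r_1+r_2+\max_\phi\operatorname{rank}\Psi[\phi].\tag{7}$$
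*The panel admits (1) if and only if $r_2=0$, and admits (2) if and only if $r_1=0$. If $r=1$, it admits (1) or (2) with a single factor.*

**Remark 3.1.** (i) Point evaluations cannot replace weighted integrals. Split the units into infinitely many infinite groups, and put $y_i(u)=\xi_k\psi_k(u)$ in group $k$. Take the $\xi_k$ orthonormal and the $\psi_k$ nonnegative bumps with disjoint supports. Each $y(u)$ has at most one factor, but $y[1]$ has infinitely many.

(ii) The functional factors cannot always be made uncorrelated with the errors. Take $y_i(u)=f(u)+\xi_i$ with $f(u)=\sum_{k\ge1}2^{-k}\xi_k\cos(k\pi u)$. In any representation (3), cross-sectional averaging puts $f(u)$, and hence every $\xi_k$, in the closed span of the factors. An uncorrelated error would therefore vanish. This is impossible because $y[1]$ has identity covariance. Theorem 4 below allows such correlation.

(iii) The factors in (5) are mean-square limits of linear functions of $y$. They are therefore jointly stationary with $\{y_t\}$ when that series is weakly stationary.

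### 3.2 Representation of finite panels

For any $p$-vector of curves and any $k\ge1$, let
$$\rho_k=\sup_{\|\phi\|_1\le1}\lambda_{k+1}(\Sigma_y[\phi,\phi]),\qquad \Delta_k=\inf\ \sup_u\|\Sigma_\varepsilon(u,u)\|.$$
The infimum is over all decompositions (3) with $k_1,k_2\le k$. So $\rho_k$ is the error left when each summary gets its own factor model, and $\Delta_k$ is the error left by the best single mixed FFM.

**Theorem 3.** *There is an absolute constant $C$ such that every finite panel satisfies*

*(i) $\rho_{2k}\le\Delta_k\le Ck^2\log^2(ek)\,\rho_k$;*

*(ii) $\Delta_{4k}\le Ck^2\rho_k$.*

*(iii) For all $k,m\ge1$ and $p\ge\max(4m,k+1)$, some panel satisfies $\Delta_m\ge(k+1)^2\rho_k/2>0$.*

By (iii), no number of factors that is bounded in $p$ can improve the order in (ii).

The upper bound in (i) is attained by the two regressions of Section 2.2, applied with $\Sigma_y$ and $k$ factors. The pilot is chosen in the unit ball of $L_1$ to maximize the product of the $k$ leading eigenvalues of $\Sigma_y[\phi,\phi]$ within a factor of four. If this product vanishes identically, $k$ is first reduced to the largest rank of these matrices.

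### 3.3 Assumptions

We now let $n,p\to\infty$, with $r$ and the constants $c,K>0$ fixed.

**Assumption 1.** The pilot form (5) holds for a given $\phi_0\in\mathbb H$ with $\|\phi_0\|=1$. Also, $\lambda_r(A^{\mathsf T}A)\ge cp$, $\max_i\mathbb E\|y_i\|^2\le K$ and $\sup_u\|\Sigma_\varepsilon(u,u)\|\le K$.

**Assumption 2.** For some $q\in[0,1)$ and $s_p\ge1$, we have $\max_i\sum_j\|\Sigma_{\varepsilon,ij}\|_{\mathcal S}^q\le s_p$, where $0^0=0$.

**Assumption 3.** For some $\delta_n\to0$, we have $\mathbb P(\|\widetilde\Sigma-\Sigma_y\|_{\mathcal S,\max}\le\delta_n)\to1$.

**Assumption 4.** The component $\chi=y-\varepsilon$ equals $Bf+Q\gamma$ with $k_1+k_2=r$, and is uncorrelated with $\varepsilon$. If $k_1\ge1$, then $\lambda_{k_1}(\Omega)\ge c$, where $\Omega=p^{-2}\iint\Xi(u,v)\Xi(u,v)^{\mathsf T}\,du\,dv$ and $\Xi=A\Sigma_gA^{\mathsf T}$.

Theorem 1 or Proposition 1 supplies the form in Assumption 1. Its main further requirement is pervasiveness of one scalar summary. This differs from the pervasiveness conditions of Li et al. and does not follow from them. Assumption 4 requires the functional factors to retain some variation after regression on the pilot factors.

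Assumption 3 is the only restriction on tails and serial dependence in Theorems 4 and 5. For sub-Gaussian functional linear processes with bounded stability measure, the sample covariance has entrywise error of order $\sqrt{\log p/n}$ (Li et al., 2023, Lemma B.1). For independent observations, an entrywise geometric median of means achieves this order under $\max_i\mathbb E\|y_i\|^4=O(1)$ and $\log p=o(n)$ (Minsker, 2015).

Let $\eta\to0$ be any sequence with $\eta\ge\delta_n+\|\Sigma_\varepsilon\|_{\mathcal S,1}/p$. Choose $\vartheta\to0$ with $\vartheta/\eta\to\infty$.

### 3.4 Convergence of estimated covariance matrix functions

**Theorem 4.** *Under Assumptions 1–3 and for sufficiently large $\dot C$, we have $\mathbb P(\hat r=r)\to1$ and*
$$\|\widehat\Sigma_\varepsilon^{\mathcal T}-\Sigma_\varepsilon\|_{\mathcal S,1}=O_p(s_p\eta^{1-q}),\qquad \|\widehat\Sigma_y-\Sigma_y\|_{\mathcal S,\max}=O_p(\eta).$$

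**Remark 3.2.** Assumption 1 gives $\sum_j\Sigma_{\varepsilon,ij}(u,v)^2\le K^2$. Hence $\|\Sigma_\varepsilon\|_{\mathcal S,1}\lesssim\min(s_p,\sqrt p)$, and we may take
$$\eta\asymp\delta_n+\min(s_p/p,\ p^{-1/2}).$$
The DIGIT and FPOET rates have $\delta_n+p^{-1/2}$ in place of $\eta$.

**Theorem 5.** *Under Assumptions 1, 3 and 4, $\mathbb P(\hat k_1=k_1,\ \hat k_2=k_2)\to1$.*

The selection theorem of Li et al. compares only the two pure models. It also requires the average idiosyncratic variance to tend to zero, which Theorem 5 does not.

**Theorem 6.** *Let Assumptions 1–4 hold and let $\dot C$ be sufficiently large. Suppose that $y$ is Gaussian, and that $\check\Sigma$ is computed from $n$ independent copies that are independent of $\widetilde\Sigma$. Put $d_p=1+\mathrm{tr}\{\Sigma_\chi(\Sigma_\chi+I)^{-1}\}$. If $s_p\eta^{1-q}+d_p/n\to0$, then $\widehat\Theta_\kappa$ exists with probability tending to one, and*
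$$\|\widehat\Theta_\kappa-\Theta_\kappa\|=O_p\big(s_p\eta^{1-q}+\sqrt{d_p/n}\big).$$

**Remark 3.3.** If $\|B\|^2\lesssim p$ and $\Sigma_f$ has eigenvalues $\omega_j$, then $\lambda_{j+k_2}(\Sigma_\chi)\lesssim p\omega_j$. So $d_p\lesssim1+\sum_j\min(1,p\omega_j)$. This is $O(1)$ under (2), $O(\log p)$ for exponentially decaying $\omega_j$, and $O(p^{1/a})$ for $\omega_j\lesssim j^{-a}$ with $a>1$.

## 4 Application to functional risk management

Let $\mu+y$ be an infinite panel of intraday return curves with continuous means. As in Li et al., a functional portfolio $w\in\mathbb H^p$ earns $\langle w,\mu+y\rangle$.

**Corollary 1.** *Suppose that the returns from each trading schedule $\phi$ have finitely many factors, and write $y$ as in (3).*

*(i) If $B^{\mathsf T}w(u)=0$ for all $u$ and $\int Q(u)^{\mathsf T}w(u)\,du=0$, then $\mathrm{Var}\langle w,y\rangle\le K_\varepsilon\|w\|^2$.*

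*(ii) If $|\langle w,\mu\rangle|\le S\,\mathrm{Var}^{1/2}\langle w,y\rangle$ for all $p$ and $w$, then there are risk premia $\pi(\cdot)$ and $\pi_0$ with*
$$\mu(u)=B\pi(u)+Q(u)\pi_0+\alpha(u),\qquad \sup_u\sum_{i\ge1}\alpha_i(u)^2\le K_\varepsilon S^2.$$

All systematic risk is thus removed by finitely many instantaneous hedges and finitely many daily hedges, even when assets follow different schedules. Part (ii) is the intraday counterpart of the pricing theorem of Chamberlain and Rothschild (1983).

## 5 Discussions

Three questions remain open here. We do not know whether the logarithm in Theorem 3(i) is needed with exactly $k$ factors of each type. We have not proved a lower bound matching the term $\sqrt{d_p/n}$ in Theorem 6, nor extended that theorem to dependent data. Finally, our representations are static, and it would be useful to characterize the panels whose summaries follow dynamic factor models with one-sided filters.

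# Appendix

## A Proofs of the representation results

### A.1 Technical lemmas

All tensor products are algebraic. The rank of a tensor is the least number of elementary tensors that sum to it. The first lemma is classical (Flanders, 1962; Amitsur, 1965).

**Lemma A.1.** *Let $X,V,W$ be real vector spaces.*

*(i) Let $\tau:X\to V\otimes W$ be linear. Suppose that $\tau(\phi_0)=\sum_{j\le r}v_j\otimes w_j$ has rank $r$, and that this rank is maximal. Then*
$$\tau(X)\subset\mathrm{span}(v_j)\otimes W+V\otimes\mathrm{span}(w_j).$$

*(ii) Let $L_1,\dots,L_k:X\to W$ be linear maps whose nontrivial linear combinations all have infinite rank. For each finite-dimensional $W_0\subset W$, there is $\phi$ such that $L_1\phi,\dots,L_k\phi$ are independent modulo $W_0$.*

*Proof.* (i) Fix $\phi$, and extend $(v_j)$ and $(w_j)$ to bases of finite-dimensional spaces that support $\tau(\phi)$. In these bases $\tau(\phi_0)=\mathrm{diag}(I_r,0)$. For $i,j>r$, take the minor of $\tau(\phi_0+x\phi)$ on rows $1,\dots,r,i$ and columns $1,\dots,r,j$. It vanishes for all $x$. Its coefficient of $x$ is $\tau(\phi)_{ij}$, which is therefore zero.

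(ii) Passing to $W/W_0$, we may assume that $W_0=0$. Apply (i) to $\tau(\phi)=\sum_je_j\otimes L_j\phi\in\mathbb R^k\otimes W$. If the maximal rank is less than $k$, choose $c\ne0$ orthogonal to all $v_j$. Then $\sum_jc_jL_j$ has range in $\mathrm{span}(w_j)$, a contradiction. ∎

Let $\mathbb V=\mathbb R^{\mathbb N}/\ell_2$, and write $\bar b$ for the class of $b$. For a finite-dimensional $\Gamma\subset\mathbb L$, let $P_\Gamma$ be the orthogonal projection, applied to each coordinate of a panel. Idiosyncratic panels form a linear space that is preserved by $I-P_\Gamma$. The next lemma restates the theorem of Chamberlain and Rothschild in a form that is linear in the panel.

**Lemma A.2.** *(i) Let $B$ have finitely many columns, independent in $\mathbb V$. There are matrices $W_p$ with finitely many nonzero rows such that $W_p^{\mathsf T}B=I$ for large $p$ and $\|W_p\|\to0$.*

*(ii) A scalar panel has $r(x)<\infty$ if and only if $x=\sum_jb_jz_j+e$, where the sum is finite, $z_j\in\mathbb L$, and $e$ is idiosyncratic. The tensor $\tau(x)=\sum_j\bar b_j\otimes z_j$ is well defined, is linear in $x$, and has rank $r(x)$.*

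*Proof.* (i) Let $B_p$ be the first $p$ rows of $B$. The smallest eigenvalue of $B_p^{\mathsf T}B_p$ is nondecreasing in $p$. If it were bounded, a limit point $c$ of the corresponding unit eigenvectors would satisfy $Bc\in\ell_2$. So it diverges, and we take $W_p=B_p(B_p^{\mathsf T}B_p)^{-1}$, padded with zeros.

(ii) Any finite sum $\sum_jb_jz_j$ can be rewritten as $Bh$ plus terms with loadings in $\ell_2$, where $B$ is as in (i). The latter terms are idiosyncratic, and the tensor vanishes exactly when $h=0$. If $Bh$ is idiosyncratic, then $h=W_p^{\mathsf T}Bh\to0$. Thus a finite sum is idiosyncratic exactly when its tensor vanishes. It follows that $\tau$ is well defined and linear. Applying Weyl's inequality to a shortest expression of $\tau(x)$ gives $r(x)\le\operatorname{rank}\tau(x)$.

Conversely, let $r(x)=k<\infty$. Let $z_1^{(p)},\dots,z_k^{(p)}$ be the standardized leading principal components of the first $p$ coordinates, with degenerate components set to zero. For $w\in\mathbb L$ orthogonal to them,
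$$\sum_{i\le p}(\mathbb Ex_iw)^2\le\lambda_{k+1}(x)\,\mathbb Ew^2.\tag{8}$$
Along a subsequence, each $z_j^{(p)}$ converges weakly. Let $\Gamma$ be the span of the limits. If $w\perp\Gamma$, then $w-\sum_j\mathbb E(wz_j^{(p)})z_j^{(p)}\to w$ in norm. Hence (8) holds for all $w\perp\Gamma$ and all $p$. This says that $(I-P_\Gamma)x$ is idiosyncratic. So $x$ has the stated form and $\operatorname{rank}\tau(x)\le\dim\Gamma\le k$. ∎

When every $r(\phi)$ is finite, write $\tau(\phi)=\tau(y[\phi])$. Call a pair of finite-dimensional subspaces $\mathcal B\subset\mathbb V$ and $\Gamma\subset\mathbb L$ a *cover* if
$$\tau(L_1)\subset\mathcal B\otimes\mathbb L+\mathbb V\otimes\Gamma.$$
Every representation (3) gives a cover. The next lemma gives the converse.

**Lemma A.3.** *Let $(\mathcal B,\Gamma)$ be a cover. Let the columns of $B$ represent a basis of $\mathcal B$, and let $\gamma$ be an orthonormal basis of $\Gamma$. Then (3) holds with $Q(u)=\mathrm{Cov}\{y(u),\gamma\}$ and $f(u)=\lim_pW_p^{\mathsf T}(I-P_\Gamma)y(u)$. The curves $f$ and $\varepsilon$ are mean-square continuous and uncorrelated with $\gamma$.*

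*Proof.* Put $y'=(I-P_\Gamma)y$. By the cover property and Lemma A.2, for each $\phi$ we have $y'[\phi]=Bf_\phi+e_\phi$ with $e_\phi$ idiosyncratic. Then $f_\phi=\lim_pW_p^{\mathsf T}y'[\phi]$. By the Banach–Steinhaus theorem, $\phi\mapsto f_\phi$ is a bounded linear map on $L_1$.

Consider the maps $\phi\mapsto a^{\mathsf T}e_\phi\in\mathbb L$, indexed by finitely supported unit vectors $a$. Each is bounded and linear. The family is pointwise bounded because each $e_\phi$ is idiosyncratic. A second application of Banach–Steinhaus gives a constant $K'$ with
$$\lambda_1(e_\phi)\le K'\|\phi\|_1^2\quad\text{for all }\phi.\tag{9}$$

Each coordinate of $W_p^{\mathsf T}y'[\phi]-f_\phi$ therefore has norm at most $\sqrt{K'}\,\|W_p\|\,\|\phi\|_1$. For a continuous $h:\mathcal U\to\mathbb L$, we have $\sup_u\|h(u)\|=\sup_{\|\phi\|_1\le1}\|h[\phi]\|$. So the functions $W_p^{\mathsf T}y'(\cdot)$ are uniformly Cauchy. Their limit $f$ is continuous and satisfies $f[\phi]=f_\phi$.

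Put $\varepsilon=y'-Bf$. Letting $\phi$ approach a point mass in (9), for each finite subpanel, gives $K_\varepsilon\le K'$. ∎

The following inequality is of the type proved by Harris (1997). We include a short proof.

**Lemma A.4.** *Let $w$ be a polynomial with $|w(x)|\le(1+|x|)^m$ for all real $x$, where $m\ge1$. Then $|w'(0)|\le e^4m\log(em)$. If the bound holds for all complex $x$, then $|w'(0)|\le em$.*

*Proof.* The complex case is Cauchy's estimate on $|x|=1/m$.

For the real case, let $Z$ be a standard Cauchy variable. For real $a,b$ and complex $\zeta$, Poisson's formula gives
$$\mathbb E\log|a+bZ-\zeta|=\log\big|a-\mathrm{Re}\,\zeta+i(|b|+|\mathrm{Im}\,\zeta|)\big|\ge\log|a+ib-\zeta|.$$
Factoring $w\ne0$, we obtain for $|a+ib|=\varrho$ that
$$\log|w(a+ib)|\le\mathbb E\log|w(a+bZ)|\le m\{\varrho+\mathbb E\log(1+\varrho|Z|)\}\le m\varrho\{2+\log(1+1/\varrho)\}.$$
The last step integrates the tail bound $\mathbb P(|Z|>t)\le\min(1,1/t)$. For $\varrho=1/\{m\log(em)\}$ the right side is at most 4. Cauchy's estimate completes the proof. ∎

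The next lemma is a dimension-free stable version of Lemma A.1(i).

**Lemma A.5.** *Let $\phi\mapsto T_\phi$ be a bounded linear map from a normed space to the operators from a finite-dimensional Hilbert space into a Hilbert space. Suppose that $\sigma_{k+1}(T_\phi)\le\nu\|\phi\|$ for all $\phi$. Put*
$$V(\phi)=\prod_{j\le k}\sigma_j(T_\phi),\qquad V^*=\sup_{\|\phi\|\le1}V(\phi).$$
*Suppose that $\|\phi_0\|\le1$ and $V(\phi_0)\ge V^*/2>0$. Let $P$ and $P'$ project onto the $k$ leading right and left singular vectors of $T_{\phi_0}$. Then*
$$\|(I-P')T_\phi(I-P)\|\le4c_{k+1}\nu\|\phi\|\quad\text{for all }\phi,$$
*where $c_m=e^4m\log(em)$ for real spaces and $c_m=em$ for complex spaces.*

*Proof.* Write the singular pairs as $T_{\phi_0}a_j=\sigma_jz_j$ for $j\le k$. Fix $\|\phi\|=1$ and unit vectors $a_{k+1}\in\ker P$ and $z_{k+1}\in\ker P'$. Define
$$F(x)=\big(\langle T_{\phi_0+x\phi}\,a_l,z_j\rangle\big)_{j,l\le k+1},$$
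and let $h(x)$ be its leading $k\times k$ minor. Then $F(0)=\mathrm{diag}(\sigma_1,\dots,\sigma_k,\theta)$ with $|\theta|\le\nu$. The polynomial $w(x)=\det F(x)-\theta h(x)$ therefore satisfies
$$w'(0)=V(\phi_0)\,\langle T_\phi a_{k+1},z_{k+1}\rangle.$$

Compression does not increase singular values, and $\|\phi_0+x\phi\|\le1+|x|$. Hence
$$|h(x)|\le V^*(1+|x|)^k,\qquad|\det F(x)|\le\nu V^*(1+|x|)^{k+1}.$$
Lemma A.4 gives $|w'(0)|\le2\nu V^*c_{k+1}$. Divide by $V(\phi_0)$ and maximize over $a_{k+1}$ and $z_{k+1}$. ∎

If $V^*=0$ and $T\ne0$, we apply the lemma with $k$ reduced to the maximal rank and with $\nu=0$. So projections of rank at most $k$ that satisfy the bound always exist.

### A.2 Proof of Proposition 1

(i) Regard $\chi[\phi]$ as a tensor in $\mathbb R^p\otimes\mathbb L$. Its rank equals that of its covariance. Write $\chi[\phi_0]=Az$ with $\mathrm{Cov}(z)=I_r$, and put $R(u)=\mathrm{Cov}\{\chi(u),z\}$. By Lemma A.1(i), every $(\chi-Rz)[\phi]$ takes values in the column space of $A$. Thus (5) holds with $g=(A^{\mathsf T}A)^{-1}A^{\mathsf T}(\chi-Rz)$. Both $z$ and $g$ are linear in $\chi$, so they are uncorrelated with $\varepsilon$.

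(ii) Put $T_\phi a=p^{-1/2}a^{\mathsf T}\chi[\phi]$, so that $\|T_\phi\|\le\sqrt K\|\phi\|$. Let $h(\phi)$ be the determinant of its compression to the $r$ leading singular pairs of $T_{\phi_0}$. Then $|h|\ge(\sqrt c/2)^r$ on the ball of radius $\sqrt{c/K}/2$ about $\phi_0$. Since $\zeta$ has full support, $\mathbb Eh(\zeta)^2$ is bounded below uniformly in $p$.

The inequality of Carbery and Wright (2001) states that a nonzero polynomial $h$ of degree at most $r$ in finitely many Gaussian variables satisfies $\mathbb P\{|h|\le t(\mathbb Eh^2)^{1/2}\}\le Crt^{1/r}$. Hence $1/|h(\zeta)|=O_p(1)$. The claim follows from $|h(\zeta)|\le(\sqrt K\|\zeta\|)^{r-1}\sigma_r(T_\zeta)$. ∎

### A.3 Proof of Theorem 1

By (4) and Lemma A.2, (c) implies (a). By Baire's theorem, (a) implies (b).

Assume (b). The sets $F_m=\{\phi:\lambda_m(y[\phi])\le m\}$ are closed in $L_1$, since the eigenvalues of each finite subpanel are continuous in $\phi$. Their union is $\{\phi:r(\phi)<\infty\}$, so some $F_m$ contains a ball. Every $\phi$ is then a multiple of a difference of two elements of $F_m$. Lemma A.2 gives $r(\phi)\le2(m-1)$ for all $\phi$. In particular, $r$ is finite and attained.

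Let $r(\phi_0)=r$. Write $\tau(\phi_0)$ as a sum of $r$ elementary tensors with orthonormal second components $z_1,\dots,z_r$, and let $\Gamma$ be their span. Put $A=\mathrm{Cov}(y[\phi_0],z)$. Then $y[\phi_0]-Az=(I-P_\Gamma)y[\phi_0]$ is idiosyncratic. So $\tau(\phi_0)=\sum_j\bar A_j\otimes z_j$, and the columns $A_j$ are independent in $\mathbb V$.

By Lemma A.1(i), $(\mathrm{span}(\bar A_j),\Gamma)$ is a cover. Lemma A.3 gives $y=Ag+Rz+\varepsilon$ with $R[\phi_0]=A$ and $g[\phi_0]=\lim_pW_p^{\mathsf T}(y[\phi_0]-Az)=0$. This proves (5), and hence (c).

For uniqueness, any pilot form with $r$ factors expresses $\tau(\phi_0)$ as a sum of $r$ terms. The span of $z$ is therefore determined. So are $Rz=P_\Gamma y$ and, up to a common rotation of $A$ and $z$, the matrix $A$. Finally, $g=\lim_pW_p^{\mathsf T}(y-Rz)$. ∎

### A.4 Proof of Theorem 2

*Step 1: minimal covers.* Let $(\mathcal B,\Gamma)$ and $(\mathcal B',\Gamma')$ be covers. Passing to $\mathbb L/(\Gamma+\Gamma')$ shows that $(\mathcal B\cap\mathcal B',\Gamma+\Gamma')$ is a cover. By symmetry, so is $(\mathcal B+\mathcal B',\Gamma\cap\Gamma')$. Among all covers there is therefore a least first component $\mathcal B_*$ and a least second component $\Gamma_*$. Choose covers $(\mathcal B_*,\Gamma')$ and $(\mathcal B',\Gamma_*)$. Then $\mathcal B_*\subset\mathcal B'$ and $\Gamma_*\subset\Gamma'$.

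*Step 2: existence.* Let $B$ and $(B,B_0)$ represent bases of $\mathcal B_*$ and $\mathcal B'$. Let $\gamma$ and $(\gamma,\gamma_0)$ be orthonormal bases of $\Gamma_*$ and $\Gamma'$. Lemma A.3, applied to $(\mathcal B',\Gamma_*)$, gives
$$y=Bf+B_0f_0+Q\gamma+\varepsilon,\qquad f_0\perp\gamma.$$
To the first component of $\tau(\phi)$, apply linear functionals on $\mathbb V$ that vanish on $\mathcal B_*$ and are dual to the columns of $B_0$. Since $(\mathcal B_*,\Gamma')$ is a cover, the coordinates of $f_0[\phi]$ lie in $\Gamma'$. Hence $f_0(u)=\Psi(u)\gamma_0$, which gives (6) and (C1).

If (C2) failed, a change of basis would make $\{f_1[\phi]:\phi\in L_1\}$ finite-dimensional. Adding this space to $\Gamma'$ would let us remove one column of $B$ from the cover, contradicting the minimality of $\mathcal B_*$. The symmetric argument proves (C3).

*Step 3: uniqueness.* Take any representation satisfying (C1)–(C3). The spans of $\bar B$ and $(\gamma,\gamma_0)$ form a cover, so $\mathcal B_*\subset\mathrm{span}(\bar B)$. Suppose the inclusion is strict. Choose a functional $\ell$ that vanishes on $\mathcal B_*$ and has $c=\{\ell(\bar B_j)\}_j\ne0$. Then $(\ell\otimes I)\tau(\phi)$ lies in $\Gamma'$ and equals $c^{\mathsf T}f[\phi]$ modulo $\mathrm{span}(\gamma,\gamma_0)$. This contradicts (C2). Symmetrically, $\mathrm{span}(\gamma)=\Gamma_*$.

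By Lemma A.3, model (1) holds exactly when $\Gamma_*=0$, and model (2) holds exactly when $\mathcal B_*=0$.

*Step 4: the number of factors.* The right side of (7) is an upper bound for every $r(\phi)$. For equality, consider three conditions on $\phi$:

- the coordinates of $f[\phi]$ are independent modulo $\mathrm{span}(\gamma,\gamma_0)$;
- the columns of $Q[\phi]$ are independent modulo $\ell_2$ and the columns of $(B,B_0)$;
- $\Psi[\phi]$ has maximal rank.

Each holds for some $\phi$, the first two by Lemma A.1(ii). On the span of three such weights, each condition fails only on a proper algebraic subset. So all three hold for some $\phi$. For this weight, $\tau(\phi)$ has matrix $\mathrm{diag}(I_{r_1},I_{r_2},\Psi[\phi])$ with respect to independent systems on both sides. This proves (7).

*Step 5: one factor.* Let $r=1$. If $\Psi=0$, the claim follows from (7). Otherwise $r_1=r_2=0$, and the matrices $\Psi[\phi]$ form a linear space of rank at most one. Any two nonzero members share a column space or a row space, since their sum has rank at most one.

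If all nonzero members share a column space, (1) holds with one factor. If two of them do not, they share a row space. Every other nonzero member differs in column space from at least one of these two, and so shares that row space. Then (2) holds with one factor. ∎

### A.5 Proof of Theorem 3

Define $T_\phi:\mathbb R^p\to\mathbb L$ by $T_\phi a=a^{\mathsf T}y[\phi]$. Then $\sigma_{k+1}(T_\phi)\le\sqrt{\rho_k}\,\|\phi\|_1$.

(i) The lower bound follows from (4) and Weyl's inequality. For the upper bound, take $P$ and $P'=P_\Gamma$ from Lemma A.5 and decompose
$$y=P(I-P_\Gamma)y+P_\Gamma y+(I-P)(I-P_\Gamma)y.$$
These three terms have the forms $Bf$, $Q\gamma$ and $\varepsilon$, with $a^{\mathsf T}\varepsilon[\phi]=(I-P_\Gamma)T_\phi(I-P)a$. Letting $\phi$ approach a point mass gives $\|\Sigma_\varepsilon(u,u)\|\le16c_{k+1}^2\rho_k$.

(ii) Complexify all three spaces. Splitting $\phi$ into real and imaginary parts gives $\sigma_{2k+1}(T_\phi)\le2\sqrt{\rho_k}\,\|\phi\|_1$. Apply the complex case of Lemma A.5 with $2k$ in place of $k$. The real and imaginary parts of the singular vectors span real subspaces of dimension at most $4k$. Real vectors orthogonal to these subspaces are orthogonal to the complex singular vectors. The decomposition in (i) now gives $\Delta_{4k}\le\{8e(2k+1)\}^2\rho_k$.

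(iii) Let $y_i(u)=\xi_i\psi_i(u)$ with orthonormal $\xi_i$. Take continuous $\psi_i$ with disjoint supports and $\max|\psi_i|=\psi_i(u_i)=1$. Then $\Sigma_y[\phi,\phi]=\mathrm{diag}(\psi_i[\phi]^2)$ and $\sum_i|\psi_i[\phi]|\le\|\phi\|_1$. Hence $0<\rho_k\le(k+1)^{-2}$.

Take any decomposition (3) with $k_1,k_2\le m$. Let $P$ project onto the columns of $B$, and let $\Gamma=\mathrm{span}(\gamma)$. Since $\sum_i(\|Pe_i\|^2+\|P_\Gamma\xi_i\|^2)\le2m$, some summand is at most $1/2$. The two complementary projections annihilate the common component. For this $i$,
$$\|\Sigma_\varepsilon(u_i,u_i)\|\ge\big\|\mathrm{Cov}\{(I-P)(I-P_\Gamma)y(u_i)\}\big\|=(1-\|Pe_i\|^2)(1-\|P_\Gamma\xi_i\|^2)\ge1/2.$$
This proves (iii). ∎

### A.6 Proof of Corollary 1

Part (i) follows from (3) and (4).

For (ii), the map $\langle w,y\rangle\mapsto\langle w,\mu\rangle$ is a linear functional of norm at most $S$. By the Riesz theorem and continuity, there is $m\in\mathbb L$ with $\|m\|\le S$ and $\mu(u)=\mathrm{Cov}\{y(u),m\}$ for all $u$. Take the covariance of (3) with $m$. The remainder $\alpha(u)=\mathrm{Cov}\{\varepsilon(u),m\}$ has squared $\ell_2$ norm at most $K_\varepsilon S^2$. ∎

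## B Proofs of the convergence results

We work on the event in Assumption 3, with $\eta$ sufficiently small. Estimated quantities are held fixed, and $y=\chi+\varepsilon$ denotes a generic observation. For a matrix $Z$ with $p$ rows, let $|Z|$ be its largest row norm. Row norms are Euclidean for numbers, $L_2$ for functions, and root mean square $L_2$ for random curves.

### B.1 Proof of Theorem 4

*Step 1: the pilot.* We have $R=\mathrm{Cov}(y,z)$, so Bessel's inequality gives $|R|,|A|\le\sqrt K$. Also $|Ag|=|y-Rz-\varepsilon|\le2\sqrt K$, and hence $\mathbb E\|g\|^2\le4K/c$. Put
$$D=(\Sigma_\varepsilon+\widetilde\Sigma-\Sigma_y)[\cdot,\phi_0],\qquad D_0=D[\phi_0],\qquad G(u)=\mathrm{Cov}\{g(u),\varepsilon[\phi_0]\}.$$
In each row of $D$ and of the symmetric matrix $D_0$, the norms of the entries sum to at most $p\eta$. The entries of $G$ and $\widetilde\Sigma$ have bounded norms. By (5),
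$$\widetilde\Sigma[\cdot,\phi_0]=RA^{\mathsf T}+AG+D,\qquad \widetilde\Sigma[\phi_0,\phi_0]=AA^{\mathsf T}+D_0.\tag{10}$$
By Weyl's inequality, the $r$th eigenvalue of the last matrix is at least $(c-\eta)p$, and the next is at most $\eta p$. Thus $\hat r=r$.

From $\widehat U=\widetilde\Sigma[\phi_0,\phi_0]\widehat U\widehat\Lambda^{-1}$ we obtain, in turn,
$$|\widehat U|\lesssim p^{-1/2},\qquad|\widehat W|\lesssim p^{-1},\qquad|\widehat R|\lesssim1.$$
It follows that $\widehat P^\perp=I-\widehat U\widehat U^{\mathsf T}$ has bounded absolute row sums, and that every block of $I-\widehat M$ has operator norm $O(1/p)$.

*Step 2: removing the common component.* Let $J=A^{\mathsf T}\widehat W$. By (10), $J^{\mathsf T}J=I-\widehat W^{\mathsf T}D_0\widehat W=I+O(\eta)$. Since $J$ is square, also $JJ^{\mathsf T}=I+O(\eta)$. The eigenvector equation gives $\widehat P^\perp AJ=-\widehat P^\perp D_0\widehat W$, so $|\widehat P^\perp A|\lesssim\eta$.

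Again by (10),
$$\widehat R=RJ+AG\widehat W+D\widehat W,\tag{11}$$
where $G\widehat W$ has entries of bounded norm and $|D\widehat W|\lesssim\eta$. Since $\widehat W^{\mathsf T}\chi[\phi_0]=J^{\mathsf T}z$,
$$\widehat M\chi=\widehat P^\perp A\,(g-G\widehat WJ^{\mathsf T}z)+\widehat P^\perp\{R(I-JJ^{\mathsf T})-D\widehat WJ^{\mathsf T}\}z.$$
Therefore $|\widehat M\chi|\lesssim\eta$.

*Step 3: the entrywise error.* Write
$$\widehat\Sigma_\varepsilon-\Sigma_\varepsilon=\widehat M(\widetilde\Sigma-\Sigma_y)\widehat M^*+\{\mathrm{Cov}(\widehat My)-\mathrm{Cov}(\widehat M\varepsilon)\}+(\widehat M\Sigma_\varepsilon\widehat M^*-\Sigma_\varepsilon).$$
By Step 1, the first and third terms have $\|\cdot\|_{\mathcal S,\max}$ norms $O(\delta_n)$ and $O(\|\Sigma_\varepsilon\|_{\mathcal S,1}/p)$. The second is $O(\eta)$ by Step 2, the bound $|\widehat M\varepsilon|\lesssim1$ and the Cauchy–Schwarz inequality. Hence $\|\widehat\Sigma_\varepsilon-\Sigma_\varepsilon\|_{\mathcal S,\max}\le t/2$, where $t=\dot C\eta$ and $\dot C$ is large.

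*Step 4: thresholding.* Let $a=\|\Sigma_{\varepsilon,ij}\|_{\mathcal S}$. If $a\le t/2$, the entry is set to zero and its error is $a\le a^qt^{1-q}$. Otherwise its error is at most $3t/2\le3a^qt^{1-q}$. Summation gives $\|\widehat\Sigma_\varepsilon^{\mathcal T}-\Sigma_\varepsilon\|_{\mathcal S,1}\le3s_pt^{1-q}$. Finally, $\|\widehat\Sigma_y-\Sigma_y\|_{\mathcal S,\max}\le\delta_n+t$. ∎

### B.2 Proof of Theorem 5

Steps 1 and 2 above do not use Assumption 2. The vector $Az=Bf[\phi_0]+Q[\phi_0]\gamma$ has covariance of rank $k_1+k_2$. So $\Gamma=\mathrm{span}(z)$ equals $\mathrm{span}(f[\phi_0],\gamma)$, and
$$Ag=(I-P_\Gamma)\chi=B(I-P_\Gamma)f.$$
By Assumption 4, $\Omega$ has rank $k_1$ and its range is the column space of $B$. Let $P_1$ project onto this space.

Assumption 4 also gives $G=0$. So (11) yields $\|\widehat R\widehat R^{\mathsf T}-RR^{\mathsf T}\|_{\mathcal S,\max}\lesssim\eta$. Since $\Sigma_y=\Xi+RR^{\mathsf T}+\Sigma_\varepsilon$, it follows that $\|\widehat\Xi-\Xi\|_{\mathcal S,1}\lesssim p\eta$. Both $\widehat\Xi$ and $\Xi$ are self-adjoint with entries of bounded norm. Each entry of $\widehat\Omega-\Omega$ is therefore $O(\eta/p)$, and
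$$\|\widehat\Omega-\Omega\|\lesssim\eta.\tag{12}$$
Weyl's inequality gives $\hat k_1=k_1$, and hence $\hat k_2=k_2$. ∎

### B.3 Proof of Theorem 6

*Step 1: the loading space.* By (12) and the Davis–Kahan theorem, $\|\widehat P_1-P_1\|\lesssim\eta$.

The operator $(I-P_1)\Sigma_\chi(I-P_1)$ has rank at most $k_2$. Its compression to $\{a\phi_0:a\in\mathbb R^p\}$ is $(I-P_1)AA^{\mathsf T}(I-P_1)$. By interlacing, it has $k_2$ eigenvalues of size at least $cp$. Let $P_2$ project onto its range.

Since $\|\widetilde\Sigma-\Sigma_\chi\|\le p\eta$ and $\|\Sigma_\chi\|\le Kp$, the Davis–Kahan theorem also gives $\|\widehat P_2-P_2\|\lesssim\eta$. Thus $\widehat\Pi$ and $\Pi=P_1+P_2$ are orthogonal projections with
$$\Pi\chi=\chi,\qquad\|\widehat\Pi-\Pi\|\lesssim\eta.$$

*Step 2: the effect of the estimated loadings.* Put $\Upsilon=\widehat\Pi\Sigma_\chi\widehat\Pi+\Sigma_\varepsilon+\kappa I$ and $Z=I+\widehat\Pi-\Pi$. Then $Z\Sigma_\chi Z=\widehat\Pi\Sigma_\chi\widehat\Pi$. Using $\|\Sigma_\varepsilon\|\le K$, we get
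$$Z^{-1}\Upsilon Z^{-1}=\Sigma_\chi+Z^{-1}(\Sigma_\varepsilon+\kappa I)Z^{-1}=\Sigma_y+\kappa I+O(\eta)$$
in operator norm. Inverting gives $\|\Upsilon^{-1}-\Theta_\kappa\|\lesssim\eta$.

*Step 3: the sampling error.* We use the following result of Koltchinskii and Lounici (2017). The sample covariance $\widehat S$ of $n$ independent centered Gaussian elements of a Hilbert space with covariance $S$ satisfies
$$\mathbb E\|\widehat S-S\|\lesssim\{\|S\|\,\mathrm{tr}(S)/n\}^{1/2}+\mathrm{tr}(S)/n.$$
Let $H=\widehat\Pi\Sigma_y\widehat\Pi$. Conditionally on $\widetilde\Sigma$, apply this bound to $(H+I)^{-1/2}\widehat\Pi y$. Its covariance $H(H+I)^{-1}$ has norm at most one. With $H_1=\widehat\Pi\Sigma_\chi\widehat\Pi$, its trace is at most
$$\mathrm{tr}\{H_1(H_1+I)^{-1}\}+\mathrm{tr}(\widehat\Pi\Sigma_\varepsilon)\le d_p+rK.$$
Here we used $\lambda_j(H_1)\le\lambda_j(\Sigma_\chi)$, together with $\int\mathrm{tr}\{\widehat P_1\Sigma_\varepsilon(u,u)\}\,du\le k_1K$ and $\mathrm{tr}(\widehat P_2\Sigma_\varepsilon)\le k_2K$.

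Since $H+I\preceq C\Upsilon$ for a constant depending on $K$ and $\kappa$,
$$\big\|\Upsilon^{-1/2}\widehat\Pi(\check\Sigma-\Sigma_y)\widehat\Pi\,\Upsilon^{-1/2}\big\|=O_p\big(\sqrt{d_p/n}\big).$$

*Step 4: conclusion.* Let $E=\widehat\Sigma_\varepsilon^{\mathcal T}-\Sigma_\varepsilon$. The operator inverted in the definition of $\widehat\Theta_\kappa$ equals
$$\Upsilon+\widehat\Pi(\check\Sigma-\Sigma_y)\widehat\Pi+E-\widehat\Pi E\widehat\Pi=\Upsilon^{1/2}(I+N)\Upsilon^{1/2}.$$
Step 3, Theorem 4 and $\Upsilon\succeq\kappa I$ give $\|N\|=O_p(s_p\eta^{1-q}+\sqrt{d_p/n})=o_p(1)$. When $\|N\|\le1/2$, the inverse exists and $\|\widehat\Theta_\kappa-\Upsilon^{-1}\|\le2\|N\|/\kappa$. Combining this with Step 2 and $\eta\le s_p\eta^{1-q}$ proves the theorem. ∎

## References

Amitsur, S. A. (1965). Generalized polynomial identities and pivotal monomials. *Transactions of the American Mathematical Society* 114: 210–226.

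Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Mathematical Research Letters* 8: 233–248.

Chamberlain, G. and Rothschild, M. (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. *Econometrica* 51: 1281–1304.

Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. *Journal of the Royal Statistical Society: Series B* 75: 603–680.

Fan, J., Liu, H. and Wang, W. (2018). Large covariance estimation through elliptical factor models. *The Annals of Statistics* 46: 1383–1414.

Fang, Q., Guo, S. and Qiao, X. (2024). Adaptive functional thresholding for sparse covariance function estimation in high dimensions. *Journal of the American Statistical Association* 119: 1473–1485.

Flanders, H. (1962). On spaces of linear transformations with bounded rank. *Journal of the London Mathematical Society* 37: 10–16.

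Fortin, M. and Reutenauer, C. (2004). Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. *Séminaire Lotharingien de Combinatoire* 52: B52f.

Goreinov, S. A. and Tyrtyshnikov, E. E. (2001). The maximal-volume concept in approximation by low-rank matrices. *Contemporary Mathematics* 280: 47–51.

Guo, S., Qiao, X., Wang, Q. and Wang, Z. (2025). Factor modelling for high-dimensional functional time series. arXiv:2112.13651.

Hallin, M., Nisol, G. and Tavakoli, S. (2023). Factor models for high-dimensional functional time series I: Representation results. *Journal of Time Series Analysis* 44: 578–600.

Harris, L. A. (1997). A Bernstein–Markov theorem for normed spaces. *Journal of Mathematical Analysis and Applications* 208: 476–486.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23: 110–133.

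Leng, C., Li, D., Shang, H. L. and Xia, Y. (2024). Covariance function estimation for high-dimensional functional time series with dual factor structures. arXiv:2401.05784.

Li, D., Qiao, X. and Wang, Z. (2023). Factor-guided estimation of large covariance matrix function with conditional functional sparsity. arXiv:2311.02450.

Minsker, S. (2015). Geometric median and robust estimation in Banach spaces. *Bernoulli* 21: 2308–2335.

Pellegrino, A., Stein, H. and Cayco-Gajic, N. A. (2024). Dimensionality reduction beyond neural subspaces with slice tensor component analysis. *Nature Neuroscience* 27: 1199–1210.

Yuan, C., Gao, Z., He, X., Huang, W. and Guo, J. (2023). Two-way dynamic factor models for high-dimensional matrix-valued time series. *Journal of the Royal Statistical Society: Series B* 85: 1517–1537.
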